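\documentclass{article}
\usepackage[vmargin=1.2in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\fdr}{\textnormal{FDR}}
\newcommand{\fdp}{\textnormal{FDP}}
\newcommand{\nulls}{\mathcal{H}^0}
\newcommand{\E}{\mathbb{E}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}

\title{Online control of the false discovery rate with full rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alpha-investing rule pays for each test from a fund that is replenished by rejections. With initial wealth $\alpha$ and a reward of $\alpha$ for every rejection, such rules were known to control only modified versions of the false discovery rate (FDR). For the FDR itself, GAI++, LORD++, SAFFRON and ADDIS all give up one of these payments. We study monotone rules under independence and obtain four results. (a) We find the smallest penalty, as a function of the testing level, for which the full rewards control the FDR. LORD meets this requirement, which settles a question of Javanmard and Montanari. (b) For the alpha-investing of Foster and Stine, we find a budget that is valid and cannot be enlarged; it is determined by a ratio of Poisson tails. (c) We construct rules that no online procedure with FDR control can uniformly improve. (d) We extend the FDR guarantee for GAI++ to a larger class, and restore the missing payment to SAFFRON and ADDIS. The main tool is an inequality obtained by randomly thinning the false discoveries.
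\end{abstract}

\section{Introduction}

In online multiple testing, $p$-values arrive in a stream and each hypothesis must be decided before the next is seen. The usual goal is to keep the false discovery rate \cite{BH} below a level $\alpha$ at all times. Foster and Stine \cite{FS} proposed to do this by \emph{alpha-investing}: the tester starts with wealth $W_0$, pays for each test, and earns $B_0$ for each rejection. Aharoni and Rosset \cite{AR} enlarged this family to the generalized alpha-investing (GAI) rules. Both papers allow $W_0=B_0=\alpha$, but they control a ratio of expectations rather than the FDR.

Javanmard and Montanari \cite{JM18} proved FDR control for monotone GAI rules and independent $p$-values when $W_0+B_0\le\alpha$. They asked whether one should accept this restriction, or keep the full rewards and settle for a modified error rate. Ramdas, Yang, Wainwright and Jordan \cite{RYWJ} removed most of the restriction. Their GAI++ rules earn $\alpha$ at every rejection but the first, so that with $R$ rejections they may spend $\alpha(R\vee1)$ in total, against $\alpha(R+1)$ under full rewards. The adaptive rules SAFFRON \cite{saffron} and ADDIS \cite{addis} use the same budget. The missing payment is usually explained by the denominator $R\vee 1$ of the false discovery proportion, which does not grow at the first rejection \cite{RYWJ,review}.

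We show that the standard rules need not give up this payment, and we determine how much further one can go.

\paragraph{Contributions and outline.} After fixing notation in Section~\ref{sec:setup}, we proceed as follows.
\begin{enumerate}
\item \textbf{Full rewards.} Section~\ref{sec:gai} gives an explicit function $\phi^\star$ such that monotone GAI rules with $W_0=B_0=\alpha$ control the FDR when a test at level $a$ is charged at least $\phi^\star(a)$, under a mild side condition. The function cannot be lowered at any point (Theorem~\ref{thm:main}). In particular, LORD with full rewards controls the FDR and uniformly improves LORD++.
\item \textbf{Largest budgets.} Section~\ref{sec:direct} introduces an estimate of the false discovery proportion that satisfies an exact identity (Theorem~\ref{thm:direct}). From it we obtain maximal budgets, and the exact set of valid pairs $(W_0,B_0)$, which is a rectangle (Theorem~\ref{thm:budget} and Corollary~\ref{cor:rect}).
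\item \textbf{Admissibility.} Rules that drive this estimate up to $\alpha$ cannot be uniformly improved by any online procedure, monotone or not (Theorem~\ref{thm:adm}). We give an explicit family of them.
\item \textbf{Arbitrary penalties and adaptivity.} Section~\ref{sec:adapt} gives a bound that contains the FDR guarantee of \cite[Theorem~1]{RYWJ} and raises the budget of SAFFRON and ADDIS to $\alpha(R+1)$ (Theorem~\ref{thm:loo}).
\end{enumerate}
All proofs are in Section~\ref{sec:proofs}.

\section{Problem Setup}\label{sec:setup}

Fix $\alpha\in(0,1)$. Let $P_1,P_2,\dots$ be the $p$-values and $\nulls$ the set of indices of true nulls. Null $p$-values are super-uniform: $\Pr\{P_t\le x\}\le x$ for $x\in[0,1]$. We assume \emph{independence} throughout, meaning that the null $p$-values are independent of one another and of the collection of non-null $p$-values. The joint law of the non-null $p$-values is arbitrary.

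A rule chooses a level $\alpha_t$ and makes the decision $R_t=\One{P_t\le\alpha_t}$. Until Section~\ref{sec:adapt}, the level is a function of the \emph{history} $(R_1,\dots,R_{t-1})$. Any function of the history is called \emph{predictable}, and it is \emph{monotone} if it is nondecreasing in each coordinate. A rule is monotone if its levels are. Let $R(T)$, $V(T)$ and $S(T)$ count all, false and true rejections up to time $T$, and set
\[
\fdp(T)=\frac{V(T)}{R(T)\vee1},\qquad \fdr(T)=\E[\fdp(T)].
\]
A rule \emph{controls the FDR} if $\fdr(T)\le\alpha$ for every $T$ and every distribution satisfying the assumptions above. We write $o_t=\alpha_t/(1-\alpha_t)$ for the odds of a level. Levels are taken to be less than one, except in Section~\ref{sec:adapt}.

\subsection{Summary of budgets in previous work}

Table~\ref{tab} lists the total amount that each class of rules may spend.

\begin{table}[h]
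\small\centering
\begin{tabular}{|llll|}
\hline
Ref. & Rules & Budget & Control\\\hline
\cite{FS,AR} & Alpha-investing, GAI & $\alpha(R+1)$ & $\E[V]/(\E[R]+1)$\\
\cite{JM18} & Monotone GAI & $\alpha(R+1)$ & $\E[V/(R+1)]$\\
\cite{JM18} & Monotone GAI & $W_0+(\alpha-W_0)R$ & FDR\\
\cite{RYWJ} & Monotone GAI++, LORD++ & $\alpha(R\vee1)$ & FDR\\
\cite{saffron,addis} & SAFFRON, ADDIS & $\alpha(R\vee1)$ & FDR\\\hline
Theorem~\ref{thm:main} & Monotone GAI above the floor $\phi^\star$, LORD & $\alpha(R+1)$ & FDR\\
Theorem~\ref{thm:budget} & Monotone alpha-investing & $b^\star(R)>\alpha(R+1)$ & FDR\\
Theorem~\ref{thm:loo} & SAFFRON, ADDIS & $\alpha(R+1)$ & FDR\\\hline
\end{tabular}
\caption{Budgets after $R$ rejections, and the quantity kept below $\alpha$.}\label{tab}
\end{table}

Other work has moved in different directions. It treats local dependence \cite{fisher}, stopping times \cite{XR}, and improvements of rules based on e-values \cite{score,XFR}. Admissibility has been studied for offline procedures based on e-values \cite{SW}.

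A factor $R+1$ does occur in the thresholds of some particular procedures. Examples are LOND \cite{JM15}, the offline step-down procedure of Gavrilov, Benjamini and Sarkar \cite{GBS}, and the ordered procedures of Lynch, Guo, Sarkar and Finner \cite{LGSF} and of Grandhi, Guo, Loh and Sarkar \cite{GGLS}. The last two are the closest antecedents of Section~\ref{sec:direct}, since they exhibit specific thresholds whose FDR equals or approaches $\alpha$. Those results do not cover general ways of spending a budget, and ours do not subsume them, apart from one case noted below.

\section{Generalized alpha-investing (GAI) rules}\label{sec:gai}

A GAI rule has a predictable penalty $\phi_t\ge0$ and reward $\psi_t$. Its wealth starts at $W(0)=W_0$ and evolves by $W(t)=W(t-1)-\phi_t+R_t\psi_t$. One requires $\phi_t\le W(t-1)$, $W(t)\ge0$, and
\[
\psi_t\le\min\{\phi_t+B_0,\ \phi_t/\alpha_t+B_0-1\}.
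\]
We find it easier to work with the \emph{fee} $c_t=\phi_t+B_0-\psi_t$. A non-rejection then costs $\phi_t$, while a rejection costs $c_t$ and earns $B_0$. The restriction on the reward becomes
\begin{equation}\label{eq:fair}
c_t\ge0,\qquad (1-\alpha_t)\phi_t+\alpha_tc_t\ge\alpha_t,
\end{equation}
which also makes sense when $\alpha_t=0$. With total cost
\[
K(T)=\sum_{t\le T}\big((1-R_t)\phi_t+R_tc_t\big),
\]
the wealth is $W(T)=W_0+B_0R(T)-K(T)$. The two standard choices are the \emph{investing prices} $\phi_t=o_t$, $c_t=0$ of \cite{FS}, and the \emph{LORD prices} $\phi_t=c_t=\alpha_t$ of \cite{JM18}.

\subsection{Full rewards for monotone GAI rules}

Define the \emph{penalty floor}
\[
\phi^\star(a)=
\begin{cases}
\alpha\,\dfrac{\log(1-a)}{\log(1-\alpha)}, & 0\le a\le\alpha,\\[3mm]
a\sqrt{\dfrac{1-\alpha}{1-a}}, & \alpha\le a<1.
\end{cases}
\]
It satisfies $\phi^\star(a)\le a/(1-a)$ for all $a$, and $\phi^\star(a)\le a$ for $a\le\alpha$ (Lemma~\ref{lem:floor}). So investing prices always meet the floor, and LORD prices meet it at levels up to $\alpha$.

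\begin{theorem}\label{thm:main}
\textnormal{(a)} Consider a monotone GAI rule with $W_0=B_0=\alpha$ and $\phi_t\ge\phi^\star(\alpha_t)$ for all $t$. Suppose that either \textnormal{(i)} the fees $c_t$ are monotone, or \textnormal{(ii)} $\alpha$ and all the levels $\alpha_t$ are at most $1/2$. Then the rule controls the FDR.

\textnormal{(b)} For every $a\in(0,1)$ and $\epsilon>0$, there is a monotone GAI rule with $W_0=B_0=\alpha$, monotone fees, and $\phi_t\ge\phi^\star(\alpha_t)-\epsilon\One{\alpha_t=a}$ for all $t$, that does not control the FDR.
\end{theorem}

Condition (i) holds for both standard prices. Under (ii), the penalties and rewards may depend on the history in any way.

\begin{corollary}\label{cor:lord}
Let $\gamma_1,\gamma_2,\dots$ be nonnegative with sum at most one. The LORD rule
\begin{equation}\label{eq:lord}
\alpha_t=\alpha\Big(\gamma_t+\sum_{i<t}R_i\gamma_{t-i}\Big)
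\end{equation}
controls the FDR.
\end{corollary}

Indeed, these levels are monotone, are at most $\alpha$, and satisfy $\sum_{t\le T}\alpha_t\le\alpha(R(T-1)+1)$.

Let $\tau_1$ be the time of the first rejection. On any given history, the level \eqref{eq:lord} exceeds that of LORD++ with initial wealth $W_0$ by
\[
(\alpha-W_0)\gamma_t+W_0\gamma_{t-\tau_1}\One{\tau_1<t}.
\]
By monotonicity and induction, \eqref{eq:lord} rejects everything that LORD++ rejects, for every choice of $W_0$. Compared with the default $W_0=\alpha/2$, it doubles every level up to the second rejection. The gain is a single payment of $\alpha$, so it matters most while rejections are few.

Monotonicity of the levels cannot be dropped. Use LORD prices, test uniform nulls at level $a=\alpha-\epsilon$ at odd times, and test non-nulls with $P_t=\epsilon$ at level $\epsilon$ at even times. Stop at the first rejection at an odd time or non-rejection at an even time. The FDR tends to $\sum_{j\ge1}a(1-a)^{j-1}/j=a\log(1/a)/(1-a)$, which exceeds $\alpha$ for small $\epsilon$.

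\subsection{Intuition for full rewards via a thinning lemma}

The proofs in \cite{JM18,RYWJ} change one null $p$-value at a time. We instead thin all the false discoveries at once. For $s\in[0,1]$, we always write $u=1-s$. Let $\nu_r$ be the probability measure $rs^{r-1}\,ds$ on $[0,1]$ for $r\ge1$, and let $\nu_0$ be the point mass at $s=0$. With $0^0=1$, every continuous function $\Pi$ satisfies
\begin{equation}\label{eq:mix}
\int s^{V(T)}\,\Pi(s)\,\nu_{S(T)}(ds)=\big(1-\fdp(T)\big)\int\Pi(s)\,\nu_{R(T)}(ds).
\end{equation}
We also record that
\begin{equation}\label{eq:ints}
\int u^j\,d\nu_r=\binom{r+j}{j}^{-1},\qquad
\int(1-\alpha u)^{-(r+1)}\,d\nu_r=\frac1{1-\alpha}\qquad(r\ge0).
\end{equation}
For $r\ge1$, the second formula follows by differentiating $(s/(1-\alpha u))^r$.

Suppose that each false discovery is kept with probability $s$, and that the rule continues from the thinned history. For uniform nulls, the likelihood ratio of this process is $s^{V(T)}$ times a product over the null non-rejections. That is the form of the integrand on the left of \eqref{eq:mix}. For a monotone rule, the number $S$ of true discoveries in the thinned process increases stochastically with $s$. Hence the mean of $Ss^{S-1}$ is at least the derivative in $s$ of the mean of $s^S$, and integrating shows that the left side of \eqref{eq:mix} has expectation at least one. So a pathwise upper bound on the observable quantity $\int\Pi\,d\nu_{R(T)}$ bounds the FDR. The second formula in \eqref{eq:ints} is the source of the budget $\alpha(R+1)$.

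The following lemma allows a general retention probability $\rho_t(s)$, together with a perturbation $d_t(s)$ that need not be monotone.

\begin{lemma}\label{lem:thin}
Fix a monotone rule and a time $T$. For $t\le T$, let $\rho_t(s)\in[0,1]$ and $d_t(s)\ge0$ be predictable, with $\rho_t$ continuously differentiable and $d_t$ continuous on $[0,1]$. Suppose that $\rho_t(s)$ is monotone in the history for each $s$, and that
\[
\rho_t(0)=0,\qquad\rho_t(1)=1,\qquad d_t(s)\rho_t(s)\le u\,\rho_t'(s).
\]
Define $X(s)=\prod_{t\le T,\ t\in\nulls}X_t(s)$, where
\[
X_t(s)=\begin{cases}\rho_t(s)\,e^{-d_t(s)}&\text{if }R_t=1,\\
\big(1+o_t(1-\rho_t(s))\big)\,e^{o_td_t(s)}&\text{if }R_t=0.\end{cases}
\]
Then $\E\big[\int X(s)\,\nu_{S(T)}(ds)\big]\ge1$.
\end{lemma}

The proof differentiates in $s$ in the manner of Russo's formula from percolation \cite{russo}. Related exponential supermartingales were used for online bounds on the FDP in \cite{KR,XR}. Here the likelihood ratio is needed for a lower bound on an expectation.

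\section{A direct method for deriving unimprovable rules}\label{sec:direct}

As in \cite{RYWJ}, one can dispense with wealth and work with an estimate of the FDP. We propose
\[
\widehat{\fdp}(T)=1-\frac1{\Lambda(T)},\qquad\text{where}\qquad
\Lambda(T)=\int\prod_{t\le T:\,R_t=0}(1+u\,o_t)\ \nu_{R(T)}(ds).
\]

\begin{theorem}\label{thm:direct}
Every monotone rule satisfies $\E[\Lambda(T)(1-\fdp(T))]\ge1$. Equality holds if the null $p$-values are uniform and all non-nulls up to time $T$ are rejected almost surely. In particular, if $\widehat\fdp(T)\le\alpha$ on every history, then $\fdr(T)\le\alpha$.
\end{theorem}

The equality case includes the Dirac--uniform configurations familiar from offline testing \cite{FDR09}.

\subsection{The largest budgets}

A \emph{budget} is a function $b:\{0,1,\dots\}\to[0,\infty)$. A rule \emph{respects} $b$ if $K(T)\le b(R(T))$ for all $T$ and all histories. For a given choice of prices, $b$ is \emph{valid} if every monotone rule that respects it controls the FDR.

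Let $N_x$ be a Poisson variable with mean $x$. Define $b^\star(r)$ as the unique $x>0$ for which
\begin{equation}\label{eq:poisson}
\Pr\{N_x>r\mid N_x\ge r\}=\alpha .
\end{equation}
We will see that
\begin{equation}\label{eq:bbounds}
\alpha r-\log(1-\alpha)\ \le\ b^\star(r)\ <\ \alpha r+\frac{\alpha}{1-\alpha},
\end{equation}
with equality on the left at $r=0$.

\begin{theorem}\label{thm:budget}
Consider either investing prices with $b^\circ=b^\star$, or LORD prices and levels at most $\alpha$ with $b^\circ(r)=\alpha(r+1)$. Then $b^\circ$ is valid. Moreover, a budget $b$ is not valid if, for some $k$, we have $b(k)>b^\circ(k)$ and $b(r)\ge b^\circ(r)$ for all $r>k$.
\end{theorem}

Thus neither budget can be raised at even one value of $r$ without lowering it at a larger value. For constant rewards this gives a complete answer.

\begin{corollary}\label{cor:rect}
Let $W_0,B_0\ge0$ and $b(r)=W_0+B_0r$. For investing prices, $b$ is valid if and only if $W_0\le-\log(1-\alpha)$ and $B_0\le\alpha$. For LORD prices and levels at most $\alpha$, it is valid if and only if $W_0\le\alpha$ and $B_0\le\alpha$.
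\end{corollary}

\subsection{Admissible rules}

Theorem~\ref{thm:budget} concerns classes of rules. We now turn to individual ones. Call a monotone rule \emph{exhaustive} if $\widehat\fdp(T)\le\alpha$ for all $T$ and all histories, and if $\widehat\fdp(T)\to\alpha$ along every sequence of positive $p$-values that produces finitely many rejections. Exhaustive rules control the FDR by Theorem~\ref{thm:direct}.

To construct one, fix caps $\bar o_t\in(0,\infty)$ with $\sum_t\bar o_t=\infty$. At time $t$, use the largest odds $o_t\le\bar o_t$ for which a non-rejection would leave $\widehat\fdp(t)\le\alpha$. Once $\widehat\fdp$ has reached $\alpha$, set all later levels to zero. We call this a \emph{capped rule}.

\begin{theorem}\label{thm:adm}
\textnormal{(a)} Every capped rule is monotone and exhaustive.

\textnormal{(b)} Let $(R_t)$ be the decisions of an exhaustive rule. Let $(R'_t)$ be those of any procedure that controls the FDR, where $R'_t$ is a measurable function of $P_1,\dots,P_t$. If $R'_t\ge R_t$ for all $t$ and all inputs, then for each $t$ we have $R'_t=R_t$ Lebesgue-almost everywhere on $[0,1]^t$.
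\end{theorem}

The caps $\bar o_t=t\alpha/(1-\alpha)$ give the rule that tests at levels $t\alpha/(1+(t-1)\alpha)$ until the first non-rejection. This is the fixed-sequence procedure of \cite[Theorem~3.2]{LGSF}, which is therefore admissible on an infinite stream. Smaller caps allow the rule to survive many non-rejections.

\section{Incorporating arbitrary penalties and adaptivity}\label{sec:adapt}

Theorem~\ref{thm:main} does not cover penalties below the floor. Nor does it cover SAFFRON and ADDIS, whose levels use more than the past decisions. For these we sharpen the leave-one-out argument of \cite{JM18,RYWJ,saffron}. The observation needed is that turning a non-rejection into a rejection raises $R(T)$ by at least one, as in the offline setting of \cite{GBS}.

Let the level $\alpha_t\in[0,1]$, the prices $\phi_t,c_t\ge0$, and an interval $J_t\subseteq(\alpha_t,1]$ be measurable functions of $P_{<t}=(P_1,\dots,P_{t-1})$. The penalty is now paid only when $P_t\in J_t$.

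\begin{theorem}\label{thm:loo}
Suppose that for every $t\in\nulls$:
\begin{enumerate}
\item[\textnormal{(A)}] $(1-c_t)_+\Pr\{P_t\le\alpha_t\mid P_{<t}\}\le\phi_t\Pr\{P_t\in J_t\mid P_{<t}\}$;
\item[\textnormal{(B)}] replacing $P_t$ by $0$ changes no decision if $P_t\le\alpha_t$, and cancels no rejection if $P_t\in J_t$.
\end{enumerate}
Then, for every $T$,
\begin{equation}\label{eq:loo}
\fdr(T)\le\E\left[\frac{\sum_{t\le T}\phi_t\One{P_t\in J_t}}{R(T)+1}+\frac{\sum_{t\le T}c_tR_t}{R(T)\vee1}\right].
\end{equation}
\end{theorem}

\paragraph{GAI++.} With $J_t=(\alpha_t,1]$, condition (A) follows from \eqref{eq:fair} and (B) from monotonicity. A GAI++ rule has prices satisfying \eqref{eq:fair} and respects the budget $\alpha(r\vee1)$. Hence \eqref{eq:loo} recovers its FDR guarantee, with the smaller factor $1/(R(T)+1)$ on all costs of non-rejections.

\paragraph{SAFFRON and ADDIS.} Fix $0<\theta<\theta'\le1$ and a nonnegative, nonincreasing sequence $(\gamma_j)$ with sum at most one. Let $n(i,t)$ be the number of indices $j$ with $i<j<t$ and $P_j\in(\theta,\theta']$. Put
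\begin{equation}\label{eq:addis}
\alpha_t=\min\Big\{\theta,\ (\theta'-\theta)\,\alpha\Big(\gamma_{1+n(0,t)}+\sum_{1\le i<t}R_i\gamma_{1+n(i,t)}\Big)\Big\}.
\end{equation}
Assume, as in \cite{addis}, that each null distribution function $F$ satisfies $F(x\theta')\le xF(\theta')$ for $x\in[0,1]$. When $\theta'=1$ this is just super-uniformity.

Take $J_t=(\theta,\theta']$, $\phi_t=\alpha_t/(\theta'-\theta)$ and $c_t=0$. Then
\[
F(\alpha_t)\le\alpha_tF(\theta')/\theta'\le\phi_t\big(F(\theta')-F(\theta)\big),
\]
which is (A). Condition (B) follows by induction on time. The initial term and each rejection contribute at most $\alpha$ to $\sum_t\phi_t\One{P_t\in J_t}$. So \eqref{eq:addis} controls the FDR.

SAFFRON ($\theta'=1$) and ADDIS use the same formula, except that the initial term and the first rejection share a single coefficient $\alpha$. The rule \eqref{eq:addis} therefore rejects everything that they reject.

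\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:thin}}

Condition on the non-null $p$-values. Given the history, $R_t$ is then Bernoulli with a parameter $p_t$ that is monotone in the history. For $t\in\nulls$ we have $p_t=F_t(\alpha_t)\le\alpha_t$, where $F_t$ is the distribution function of $P_t$. For other $t$ we have $p_t=\One{P_t\le\alpha_t}$.

Let $Q_s$ be the law on $\{0,1\}^T$ with transition probabilities $q_t=p_t\rho_t(s)$ for $t\in\nulls$ and $q_t=p_t$ otherwise, and let $\E_s$ be its expectation. Thus $Q_1$ is the true conditional law. Write $S=S(T)$. All sums over $t$ below run over null indices $t\le T$.

For a function $g$ on $\{0,1\}^T$ and a history $h$ of length $t-1$, put
\[
\Delta_tg=\E_s[g\mid h,R_t=1]-\E_s[g\mid h,R_t=0].
\]
Each conditional expectation is defined by running the transitions from time $t+1$. The $q_j$ are monotone, so driving the two continuations by the same uniform variables keeps them ordered. Hence $\Delta_tg\le0$ whenever $g$ is a nonincreasing function of $S$.

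\paragraph{Differentiating in $s$.} Fix $s\in(0,1)$, and let $f=Ss^{S-1}$ and $g=s^S$. By the product rule, $G(s)=\E_s[s^S]$ satisfies
\begin{equation}\label{eq:russo}
G'(s)=\E_s[f]+\sum_t\E_s[q_t'\,\Delta_tg].
\end{equation}
We have $\Delta_tg\le0$. Also, $f+g/u$ is nonincreasing in $S$, because its increment from $S=k$ to $S=k+1$ is $-uks^{k-1}$. Therefore
\begin{equation}\label{eq:fg}
\Delta_tf\le-\Delta_tg/u .
\end{equation}

\paragraph{Changing measure.} The density of $Q_s$ with respect to $Q_1$ is a product of factors $\ell_t$ over the nulls. On a rejection, $\ell_t=\rho_t$. On a non-rejection,
\[
\ell_t=1+\frac{p_t}{1-p_t}(1-\rho_t)\le1+o_t(1-\rho_t).
\]
Put $\eta_t=d_t/(1-q_t)$. Since $q_t/(1-q_t)\le o_t$, in both cases
\begin{equation}\label{eq:Xl}
X_t(s)\ge\ell_t\,e^{-\eta_t(R_t-q_t)}.
\end{equation}
Use $f\ge0$, the bound $e^{-x}\ge1-x$, and the identity $\E_s[(R_t-q_t)f\mid h]=q_t(1-q_t)\Delta_tf$. We get
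\begin{align*}
\E_1[fX(s)]&\ge\E_s[f]-\sum_t\E_s[d_tq_t\,\Delta_tf]\\
&\ge\E_s[f]+\sum_t\E_s\Big[\frac{d_tq_t}{u}\,\Delta_tg\Big]\ \ge\ G'(s).
\end{align*}
The second step is \eqref{eq:fg}. The third follows from $d_tq_t\le uq_t'$, $\Delta_tg\le0$ and \eqref{eq:russo}.

\paragraph{Integrating.} Since $G(1)=1$ and $G(0)=Q_0(S=0)$,
\[
\E_1\Big[\One{S\ge1}\int X\,d\nu_S\Big]\ge1-Q_0(S=0).
\]
No null is rejected under $Q_0$, so \eqref{eq:Xl} at $s=0$ gives $\E_1[\One{S=0}X(0)]\ge Q_0(S=0)$. Add the two bounds and average over the non-null $p$-values. \qed

\subsection{Properties of the penalty floor}

Put
\[
\lambda=\lambda(s)=-\frac1\alpha\log(1-\alpha u),\qquad c^\star(a)=1-\frac{(1-a)\phi^\star(a)}{a},
\]
where $c^\star(0)$ is defined by continuity. For $a\in(0,1)$ and $\phi\ge0$, let $c=1-(1-a)\phi/a$, which is the fee giving equality in the second condition of \eqref{eq:fair}. Define
\[
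Z_{a,\phi}(s)=a\,s\,e^{\lambda c}+(1-a)e^{\lambda\phi}.
\]

\begin{lemma}\label{lem:floor}
\textnormal{(a)} The function $\phi^\star$ is the larger of the two expressions in its definition, and $\phi^\star(a)\le a$ for $a\le\alpha$. The function $c^\star$ is increasing, takes values in $(0,1)$, and satisfies $c^\star(\alpha)=\alpha$. If $a,\alpha\le1/2$, then $c^\star(a)\le1/2$.

\textnormal{(b)} As $u\to0$, we have $Z_{a,\phi}=1+\frac12\beta u^2+O(u^3)$, where $\beta=(1-a)\phi^2/a-a(1-\alpha)$. If $\phi\ge\phi^\star(a)$, then $Z_{a,\phi}\ge1$ on $[0,1]$.
\end{lemma}

\begin{proof}
(a) The ratio of the logarithmic expression to the other one is $\chi(a)/\chi(\alpha)$, where
\[
\chi(x)=\frac{-\sqrt{1-x}\,\log(1-x)}{x}=\frac{v}{\sinh v},\qquad v=-\tfrac12\log(1-x).
\]
As $\chi$ is decreasing, $\phi^\star$ is the larger expression. The bound for $a\le\alpha$ follows from convexity of $-\log(1-a)$. Finally, $1-c^\star(a)$ is the larger of
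\[
\sqrt{(1-a)(1-\alpha)}\qquad\text{and}\qquad\frac{\alpha}{-\log(1-\alpha)}\Big(1-\sum_{n\ge1}\frac{a^n}{n(n+1)}\Big).
\]
Both are decreasing in $a$ and lie in $(0,1)$, and the remaining claims follow.

(b) Since $s=(e^{-\alpha\lambda}-1+\alpha)/\alpha$, we can write $Z_{a,\phi}-1=D(\lambda)$, where
\[
D(y)=\frac a\alpha e^{(c-\alpha)y}-\frac{a(1-\alpha)}{\alpha}e^{cy}+(1-a)e^{\phi y}-1 .
\]
Direct calculation gives $D(0)=D'(0)=0$ and $D''(0)=\beta$. As $\lambda=u+O(u^2)$, the expansion follows.

The range of $\lambda$ is $[0,y_1]$ with $y_1=\lambda(0)$, and $D(y_1)=(1-a)(1-\alpha)^{-\phi/\alpha}-1$. If $\phi>\phi^\star(a)$, part (a) shows that $\beta>0$ and $D(y_1)>0$. A negative value of $D$ in $(0,y_1)$ would then force two zeros in addition to the double zero at the origin. But by Rolle's theorem, a nonzero combination of at most four real exponentials has at most three real zeros, counted with multiplicity. So $D\ge0$ on $[0,y_1]$. The case $\phi=\phi^\star(a)$ follows by continuity.
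\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Let $\underline c_t=\min\{c_t,c^\star(\alpha_t)\}$. Put $\bar c_t=\underline c_t$ in case (i), and $\bar c_t=c^\star(\alpha_t)$ in case (ii). By Lemma~\ref{lem:floor}(a), in both cases $\bar c_t$ is monotone, $\bar c_t\le c^\star(\alpha_t)$, and $0\le\bar c_t-\underline c_t\le1-\bar c_t$. We apply Lemma~\ref{lem:thin} with
\[
\rho_t(s)=s\,e^{\lambda\bar c_t},\qquad d_t(s)=\lambda(\bar c_t-\underline c_t).
\]
Since $1-\alpha u\ge s$, for $s>0$ we have
\[
\frac{\rho_t'}{\rho_t}=\frac1s-\frac{\bar c_t}{1-\alpha u}\ge\frac{1-\bar c_t}{s},
\qquad \lambda\le\frac{u}{1-\alpha u}\le\frac us .
\]
So $\rho_t$ increases from $0$ to $1$, and $d_t\rho_t\le u\rho_t'$, as the lemma requires.

On a rejection, $X_t=se^{\lambda\underline c_t}\le se^{\lambda c_t}$. On a non-rejection, apply Lemma~\ref{lem:floor}(b) with $a=\alpha_t$ and $\phi=o_t(1-\bar c_t)\ge\phi^\star(\alpha_t)$. It gives
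\[
1+o_t(1-\rho_t)=\frac{1-\alpha_t\rho_t}{1-\alpha_t}\le e^{\lambda o_t(1-\bar c_t)},
\]
an inequality that is trivial if $\alpha_t=0$. Hence $X_t\le e^{\lambda o_t(1-\underline c_t)}$. Now $o_t(1-c_t)\le\phi_t$ by \eqref{eq:fair}, and $o_t(1-c^\star(\alpha_t))=\phi^\star(\alpha_t)\le\phi_t$ by assumption. So $X_t\le e^{\lambda\phi_t}$.

The costs of non-null tests are nonnegative, and $W(T)\ge0$ means $K(T)\le\alpha(R(T)+1)$. Thus
\[
X(s)\le s^{V(T)}e^{\lambda K(T)}\le s^{V(T)}(1-\alpha u)^{-(R(T)+1)} .
\]
Lemma~\ref{lem:thin}, with \eqref{eq:mix} and \eqref{eq:ints}, yields $1\le(1-\fdr(T))/(1-\alpha)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

In this proof and the later ones, an argument $\infty$ denotes a limit as $T\to\infty$. To show that a rule fails, it suffices to show that $\fdr(\infty)>\alpha$.

We use the following device, which we call a \emph{start with $k$ free rejections}. The first $k$ hypotheses are tested at level zero and at no cost. All later levels and costs are zero unless all $k$ are rejected. This preserves monotonicity. To evaluate such a rule, we let the first $k$ hypotheses be non-null with $P_t=0$, and all others be null and uniform.

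\paragraph{Case 1: $a\le\alpha$.} Choose $\phi\in(0,\phi^\star(a))$ within $\epsilon$ of $\phi^\star(a)$, and choose $a'\in(0,\alpha)$ with $\phi^\star(a')=\alpha-\phi$. Test $H_1$ at level $a$ with penalty $\phi$, test $H_2$ at level $a'$ with penalty $\alpha-\phi$, and then stop. Use the smallest fees allowed by \eqref{eq:fair}. Since $c^\star\le\alpha$ on $[0,\alpha]$, both rewards are positive when $\phi$ is close enough to $\phi^\star(a)$. So this is a GAI rule. If both hypotheses are null with uniform $p$-values, then
\[
1-\fdr(2)=(1-a)(1-a')=(1-\alpha)^{(\phi^\star(a)+\alpha-\phi)/\alpha}<1-\alpha .
\]

\paragraph{Case 2: $a>\alpha$.} Choose $\phi\in(a,\phi^\star(a))$ within $\epsilon$ of $\phi^\star(a)$, so that $\beta<0$ in Lemma~\ref{lem:floor}. Fix $n$ with $n\beta+\alpha^2<0$. Start with $k$ free rejections, where $\alpha(k+1)\ge n\phi$. Then make $n$ tests at level $a$, with penalty $\phi$ and the smallest allowed fee. Their reward $\phi/a+\alpha-1$ is positive, so they are affordable. Afterwards use LORD prices with $\alpha_t=\min\{\alpha,W(t-1)\}$.

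In this last phase the wealth evolves by $W\mapsto(W-\alpha)_++\alpha R_t$. Hence the wealth, levels and fees are monotone. The wealth almost surely reaches zero and stays there. At most one level in this phase lies strictly between $0$ and $\alpha$, since after such a test the wealth stays in $\{0,\alpha\}$.

Fix $s$. Given the history, each test multiplies $s^{V(t)}e^{\lambda K(t)}$ by a factor whose mean is $Z_{a,\phi}(s)$ in the middle phase. In the last phase, a test at level $w$ gives mean $(1-wu)e^{\lambda w}$. This equals one for $w\in\{0,\alpha\}$ and is at most $e^{\alpha(\lambda-u)}$ otherwise. Dividing by the product of these conditional means gives a martingale. So for $T\ge k+n$,
\[
\E\big[s^{V(T)}e^{\lambda K(T)}\big]\le Y(s):=Z_{a,\phi}(s)^n\,e^{\alpha(\lambda-u)}=1+\tfrac12(n\beta+\alpha^2)u^2+O(u^3).
\]
The function $Y$ is bounded and does not depend on $k$. Eventually $K(T)=\alpha(R(T)+1)$. By \eqref{eq:mix}, \eqref{eq:ints} and Fatou's lemma,
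\[
\frac{1-\fdr(\infty)}{1-\alpha}\le\int Y\,d\nu_k=1+\frac{n\beta+\alpha^2}{(k+1)(k+2)}+O(k^{-3}).
\]
The right side is less than one for large $k$. \qed

\subsection{Proof of Theorem~\ref{thm:direct}}

Apply Lemma~\ref{lem:thin} with $\rho_t(s)=s$ and $d_t=0$. Then
\[
X(s)\le s^{V(T)}\prod_{t\le T:\,R_t=0}(1+uo_t),
\]
and \eqref{eq:mix} gives the inequality.

Under the conditions for equality, the last display is an identity and $S(T)$ is a constant $k$. Each null factor has conditional mean $\alpha_ts+(1-\alpha_t)(1+uo_t)=1$. So $\E[X(s)]=1$ for every $s$, and integrating against $\nu_k$ gives equality. The final assertion holds because $\widehat\fdp(T)\le\alpha$ means $\Lambda(T)\le1/(1-\alpha)$. \qed

\subsection{Proof of Theorem~\ref{thm:budget} and Corollary~\ref{cor:rect}}

\paragraph{Validity.} For LORD prices, apply Theorem~\ref{thm:main}(a). For investing prices, put
\[
M_r(x)=\int e^{ux}\,d\nu_r=\sum_{j\ge0}\frac{r!\,x^j}{(r+j)!}=\frac{\Pr\{N_x\ge r\}}{\Pr\{N_x=r\}} .
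\]
This increases from $1$ to $\infty$ in $x$, and for $x>0$ it is strictly decreasing in $r$. Equation \eqref{eq:poisson} says that $M_r(x)=1/(1-\alpha)$. So $b^\star$ is well defined and strictly increasing. Since $\Lambda(T)\le M_{R(T)}(K(T))$, validity follows from Theorem~\ref{thm:direct}.

\paragraph{The bounds \eqref{eq:bbounds}.} For $r=0$ we have $M_0(x)=e^x$. For $r\ge1$, the function $z(s)=se^{\alpha u}$ increases from $0$ to $1$, and
\[
M_r(\alpha r+w)=\int_0^1\frac{e^{wu}}{1-\alpha s}\,d\big(z(s)^r\big).
\]
If $w=-\log(1-\alpha)$, the integrand is at most $1/(1-\alpha)$, because $(1-\alpha)^s\le1-\alpha s$. If $w=\alpha/(1-\alpha)$, it exceeds $1/(1-\alpha)$ for $s<1$, because $e^{wu}>1+wu=(1-\alpha s)/(1-\alpha)$.

\paragraph{Maximality for LORD prices.} Start with $k$ free rejections, and then test at level $\alpha$ until $k+1$ non-rejections have occurred. This rule is monotone and makes at most $R(T)+1$ paid tests by time $T$. The count $V(\infty)$ is negative binomial. For $k\ge1$,
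\[
1-\fdr(\infty)=\sum_{v\ge0}\frac{k}{k+v}\binom{k+v}{v}\alpha^v(1-\alpha)^{k+1}=1-\alpha,
\]
and for $k=0$ the same value is immediate.

If the first $k+1$ paid tests all fail to reject, add one test at time $2k+2$ at level $\delta=\min\{\alpha,b(k)-\alpha(k+1)\}$. Every larger history has level $\alpha$ at that time, so the rule is still monotone. It respects $b$, and its limiting FDR is $\alpha+\delta(1-\alpha)^{k+1}/(k+1)$.

\paragraph{Maximality for investing prices.} Let $\tilde b(k)=\min\{b(k),b^\star(k+1)\}$ and $\tilde b(r)=b^\star(r)$ for $r>k$. Then $\tilde b$ is nondecreasing, $\tilde b\le b$ on $\{k,k+1,\dots\}$, and
\[
\delta:=M_k(\tilde b(k))-\frac1{1-\alpha}>0.
\]
Start with $k$ free rejections. Then use odds $o_t=\epsilon$ if $\epsilon\,(t-R(t-1))\le\tilde b(R(t-1))$, and zero otherwise. This rule is monotone. It respects $b$, because $t-R(t-1)$ is one more than the number of earlier non-rejections.

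Almost surely, once a level after time $k$ is zero, so are all later ones. On the event $R(\infty)=r<\infty$, the number of paid non-rejections therefore exceeds $\tilde b(r)/\epsilon-1$. So on this event
\[
\Lambda(\infty)\ge\Lambda_{r,\epsilon}:=\int(1+u\epsilon)^{\tilde b(r)/\epsilon-1}\,d\nu_r ,
\]
and $\Lambda_{r,\epsilon}\to M_r(\tilde b(r))$ as $\epsilon\to0$.

Put $\pi_r=\E[(1-\fdp(\infty))\One{R(\infty)=r}]$. Since $\fdp(T)\to1$ when $R(\infty)=\infty$, we have $1-\fdr(\infty)=\sum_{r\ge k}\pi_r$. Moreover,
\[
\pi_k\ge(1+\epsilon)^{-\tilde b(k)/\epsilon}\ge e^{-\tilde b(k)},\qquad
\sum_{r>r_0}\pi_r\le k/r_0\quad\text{for }r_0>k.
\]
The equality case of Theorem~\ref{thm:direct} and Fatou's lemma give $\sum_{r=k}^{r_0}\pi_r\Lambda_{r,\epsilon}\le1$. Consequently
\[
\limsup_{\epsilon\to0}\big(1-\fdr(\infty)\big)\le(1-\alpha)\big(1-\delta e^{-\tilde b(k)}\big)+k/r_0 .
\]
The right side is less than $1-\alpha$ for large $r_0$. This proves the theorem.

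\paragraph{The corollary.} Sufficiency follows from the theorem and \eqref{eq:bbounds}. If $B_0>\alpha$, then $b(r)>b^\circ(r)$ for all large $r$, so $b$ is not valid. For the bounds on $W_0$, let all hypotheses be null and uniform. With investing prices, $n$ tests of odds $W_0/n$ have FDR $1-(1+W_0/n)^{-n}$, which tends to $1-e^{-W_0}$. With LORD prices and $W_0>\alpha$, two tests at levels $\alpha$ and $\min\{\alpha,W_0-\alpha\}$ have FDR greater than $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:adm}}

\paragraph{Part (a).} For a history $h$ with $|h|$ rejections, put
\[
\Pi_h(s)=\prod_{j:\,h_j=0}(1+u\bar o_j),\qquad
x(h)=\frac{\big(\frac1{1-\alpha}-\int\Pi_h\,d\nu_{|h|}\big)_+}{\int u\,\Pi_h\,d\nu_{|h|}} .
\]
The functions $\Pi_h$ and $u\Pi_h$ are nonincreasing in both $s$ and $h$, and $\nu_r$ increases stochastically with $r$. So $x$ is monotone.

Call $h$ \emph{running} if $x(h_1,\dots,h_{j-1})>\bar o_j$ for every $j$ with $h_j=0$. A history larger than a running one is also running. By induction, the capped rule uses odds $\min\{\bar o_t,x(h)\}$ on running histories and zero on all others. Hence it is monotone.

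A rejection does not increase $\Lambda$, so $\Lambda(T)\le1/(1-\alpha)$ always. Equality holds at the time when the history ceases to be running, and it persists if the $p$-values are positive. If instead the history runs forever with $r<\infty$ rejections, then
\[
\Lambda(T)\ge1+\frac1{r+1}\sum_{t\le T:\,R_t=0}\bar o_t\ \longrightarrow\ \infty,
\]
which is impossible. So the rule is exhaustive.

\paragraph{Part (b).} Suppose that the conclusion fails at time $t$. Then there are $h\in\{0,1\}^t$ with $h_t=0$, and a set $A\subseteq[0,1]^t$ of positive Lebesgue measure, such that $(R_1,\dots,R_t)=h$ and $R'_t=1$ on $A$.

Let $k=|h|$. For each $i$ with $h_i=1$, make $H_i$ non-null with $P_i$ uniform on $[0,\alpha_i(h_1,\dots,h_{i-1})]$. This interval is nondegenerate because $A$ has positive measure. Let all other hypotheses be null and uniform, with all $p$-values independent. Then $A$ has positive probability. By monotonicity and induction, the exhaustive rule always rejects all $k$ non-nulls.

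Theorem~\ref{thm:direct} now gives $\E[\Lambda(T)(1-\fdp(T))]=1$ for $T\ge t$. Almost surely, either $\Lambda(T)\to1/(1-\alpha)$, or else $R(T)\to\infty$ and $\fdp(T)\to1$. Bounded convergence gives $\fdr(T)\to\alpha$.

Along the history $(h,0,0,\dots)$ we have $1+\sum_{t<j\le T}o_j/(k+1)\le\Lambda(T)\le1/(1-\alpha)$. So $\prod_{j>t}(1-\alpha_j)>0$ along this history. Hence the event $A^*$, that $A$ occurs and the exhaustive rule rejects nothing after time $t$, has positive probability.

The second procedure can add only false discoveries, so its false discovery proportion satisfies $\fdp'(T)\ge\fdp(T)$ for $T\ge t$. On $A^*$ we have $\fdp(T)=0$ and $\fdp'(T)\ge1/(k+1)$. Therefore $\liminf_T\fdr'(T)\ge\alpha+\Pr(A^*)/(k+1)$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:loo}}

Fix a null index $t\le T$, and let $\widetilde R\ge1$ be the number of rejections up to time $T$ when $P_t$ is replaced by $0$. The quantities $\widetilde R,\alpha_t,\phi_t,c_t,J_t$ are functions of the other $p$-values, and $P_t$ is independent of these. By (B), $\widetilde R=R(T)$ when $R_t=1$, and $\widetilde R\ge R(T)+1$ when $P_t\in J_t$. Condition on the other $p$-values and use (A) to get
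\[
\E\Big[\frac{(1-c_t)_+R_t}{R(T)\vee1}\Big]=\E\Big[\frac{(1-c_t)_+R_t}{\widetilde R}\Big]
\le\E\Big[\frac{\phi_t\One{P_t\in J_t}}{\widetilde R}\Big]
\le\E\Big[\frac{\phi_t\One{P_t\in J_t}}{R(T)+1}\Big].
\]
Since $R_t\le(1-c_t)_+R_t+c_tR_t$, summing over the nulls proves \eqref{eq:loo}. \qed

\section{Summary}

Under independence, LORD, monotone alpha-investing, SAFFRON and ADDIS can all start with wealth $\alpha$, earn $\alpha$ at every rejection, and still control the FDR. We identified the sharp penalty floor for full rewards, maximal budgets for the two standard prices, and a family of admissible rules.

Some questions remain. We do not know whether the side condition in Theorem~\ref{thm:main}(a) can be removed, or whether SAFFRON can use the slightly larger budget $b^\star$. The capped rules can run out of wealth in finite time, and we have not constructed an admissible rule whose levels always stay positive. We have also not treated the weights and decaying memory of \cite{RYWJ}.

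\end{document}
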